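\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Detecting essential surfaces by bending]
{Detecting essential surfaces by bending a permutation representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57K31, Secondary~57M05, 20E42}
\keywords{3-manifold, essential surface, character variety, Bruhat-Tits building, bending}

\begin{abstract}
Friedl, Kitayama and Nagel proved that each connected essential surface in a compact orientable $3$-manifold arises from an ideal point of a rational curve in some $\SL_n$-character variety.
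We give a short proof from the same separability theorem that they use.
For a separating surface, the curve is obtained by conjugating a permutation representation by $\diag(z,1,\dots,1)$ on one side, and the surface is the preimage of the midpoint of a single edge.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of which surfaces in a $3$-manifold can be seen in its character varieties.
Let $M$ be a compact connected orientable $3$-manifold, and let $X_n(M)$ be the $\SL_n(\C)$-character variety of $\pi = \pi_1 M$.
Culler and Shalen~\cite{CS} associated to an ideal point of a curve in $X_2(M)$ an action of $\pi$ on a tree, and to this action an essential surface.
Hara and Kitayama~\cite{HK} treated larger $n$, where a Bruhat-Tits building takes the place of the tree.

Examples of Motegi~\cite{Mo} and of Boyer and Zhang~\cite{BZ} show that $X_2(M)$ can be finite for a Haken manifold $M$.
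Hara and Kitayama asked whether a surface missed by $X_2(M)$ can be found in some other $X_n(M)$.
Friedl, Kitayama and Nagel answered this with the following theorem, whose terminology is explained in Subsection~\ref{subsec_def}.

\begin{thm}[{\cite[Theorem 1.2]{FKN}}] \label{thm_main}
Let $S$ be a connected essential surface in $M$.
Then there are an integer $n \geq 2$, a rational curve $C \subset X_n(M)$ and an ideal point of $C$ that gives $S$.
\end{thm}

The proof in \cite{FKN} finds a non-separating lift of $S$ in a finite cover and induces a family of diagonal representations from that cover.
It then builds a map to the building tetrahedron by tetrahedron, with $S$ in normal position, and obtains two parallel copies of $S$.

Our proof takes place in $M$ itself.
If $S$ is non-separating, diagonal representations in $\SL_2(\C)$ suffice, as is well known.
If $S$ separates, we take a finite permutation representation of $\pi$ and conjugate it by $\diag(z,1,\dots,1)$ on one side of $S$.
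In a suitable basis, a one-line computation shows that a trace has a pole at $z = 0$.
The groups of the two sides fix the two ends of an edge of the building by construction.
So the required map just collapses each side to a vertex, and it yields a single copy of $S$.
We need no non-separating lift, no normal surfaces and no computation with lattices in an induced module.

The deep input is the same as in \cite{FKN}: the separability of $\pi_1 S$, proved by Przytycki and Wise~\cite{PW} on the basis of work of Agol~\cite{A} and Wise~\cite{W}.
We use it once, to find a finite index subgroup that contains $\pi_1 S$ but contains the group of neither side.
This way of applying it comes from \cite[Corollary 3.2]{FKN}.
Conjugating one factor of an amalgam by a centralizing matrix is the bending construction of Thurston and of Johnson and Millson~\cite{JM}, and Shalen~\cite{Sh} used it with transcendental diagonal matrices to prove linearity of amalgams.
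For $n = 2$, see Boileau and Boyer~\cite[Appendix C]{BB} on when bending changes the character, and Tillmann~\cite[Section 3.2]{T} on recognizing a detected surface from vertex and edge stabilizers.
What we add is the choice of representation and basis in Corollary~\ref{cor_rep}, which makes these ideas apply to every separating essential surface.

Section~\ref{sec_CS} fixes the definitions.
Section~\ref{sec_sep} states the two results on $3$-manifolds that we quote and derives the representation to be bent.
Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}.

\section{$\SL_n$-Culler-Shalen theory} \label{sec_CS}

The definitions below follow \cite{HK} and \cite[Section 2]{FKN}.

\subsection{Character varieties}

The variety $X_n(M)$ is the GIT quotient of the affine algebraic set $R_n(M) = \Hom(\pi, \SL_n(\C))$ by conjugation.
For each $\gamma \in \pi$, the trace of $\gamma$ is a regular function on $X_n(M)$.
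An irreducible affine curve $C$ has a smooth projective model $\widetilde C$, whose points define discrete valuations on the function field $\C(C)$.
The points of $\widetilde C$ that do not lie over $C$ are the \textit{ideal points} of $C$.
In particular, any pole of a regular function on $C$ is an ideal point.

\subsection{Bruhat-Tits buildings}

Let $F$ be a discretely valued field with valuation ring $\mathcal{O}$ and uniformizer $\omega$.
We need only the $1$-skeleton $B^{(1)}$ of the Bruhat-Tits building $B$ of $\SL_n(F)$.
Its vertices are the classes $[\Lambda]$, up to multiplication by $F^\times$, of free $\mathcal{O}$-submodules $\Lambda \subset F^n$ of rank $n$.
Two vertices span an edge when they have representatives with
\[ \omega \Lambda \subsetneq \Lambda' \subsetneq \Lambda. \]
The group $\SL_n(F)$ acts on this graph without inverting edges; see \cite{AB}.

\subsection{Surfaces given by ideal points} \label{subsec_def}

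A compact connected orientable properly embedded surface $S \subset M$ is \textit{essential} if it is $\pi_1$-injective and is neither a sphere nor boundary-parallel.
Any spheres in $\partial M$ that miss $S$ are to be capped off with balls before one asks whether $S$ is boundary-parallel; see Remark~\ref{rem_spheres}.

Let $\chi$ be an ideal point of a curve $C \subset X_n(M)$.
A \textit{lift} of $\chi$ consists of a curve $D \subset R_n(M)$ that maps non-constantly to $C$ and a point $\tilde \chi \in \widetilde D$ over $\chi$.
Matrix entries are functions on $D$, so they define the \textit{tautological representation} $\pi \to \SL_n(\C(D))$.
Through it, $\pi$ acts on the building $B$ defined by the valuation at $\tilde \chi$.
The point $\chi$ \textit{gives} $S$ if, for some lift, there is a PL map $f \colon M \to B^{(1)} / \pi$ under which the midpoints of the edges pull back to parallel copies of $S$, up to isotopy.
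As in \cite{FKN}, our $f$ will be the quotient of a $\pi$-equivariant map $\tilde f \colon \widetilde M \to B^{(1)}$ on the universal cover.

\begin{rem} \label{rem_spheres}
The convention on boundary spheres is vacuous if $M$ is irreducible or $\partial M$ contains no sphere.
It is implicit in the proof of \cite[Corollary 3.2]{FKN}, and Theorem~\ref{thm_main} is false without it.
Indeed, $S^3$ minus three open balls contains a disc separating two of the boundary spheres, while all its character varieties are points.
\end{rem}

\section{Separability and a permutation representation} \label{sec_sep}

We quote two theorems.

\begin{thm}[{\cite[Theorem 1.1]{PW}}] \label{thm_PW}
If $S \subset M$ is a connected, properly embedded, $\pi_1$-injective surface, then $\pi_1 S$ is an intersection of finite index subgroups of $\pi$.
\end{thm}

The second is the classical product theorem \cite[Theorem 10.5]{He}, in the form that it takes after the Poincar\'e conjecture~\cite{MT}, which also supplies the case of a disc.

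\begin{thm} \label{thm_product}
Let $W$ be a compact connected orientable $3$-manifold and $S \subset \partial W$ a compact connected surface other than a sphere.
Suppose that no component of $\partial W$ disjoint from $S$ is a sphere.
If $\pi_1 S \to \pi_1 W$ is an isomorphism, then $(W, S) \cong (S \times [0,1], S \times \{0\})$.
\end{thm}

From now on $S$ is a connected essential surface, and $S \times [0,1] \subset M$ is a PL collar with $S = S \times \{\frac12\}$.
If $S$ separates, removing $S \times (0,1)$ leaves two pieces $M_0 \supset S \times \{0\}$ and $M_1 \supset S \times \{1\}$, and van Kampen's theorem gives
\[ \pi = \pi_1 M_0 *_{\pi_1 S} \pi_1 M_1. \]

\begin{cor} \label{cor_rep}
If $S$ separates, there are $n \geq 2$, a representation $\sigma \colon \pi \to \SL_n(\C)$ and elements $a \in \pi_1 M_0$, $b \in \pi_1 M_1$ such that:
\begin{enumerate}
\item the matrices in $\sigma(\pi_1 S)$ are block diagonal, with blocks of sizes $1$ and $n-1$;
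\item $\sigma(a)_{11} = \sigma(b)_{11} = 2$, and $\sigma(\gamma)_{11} \in \{1, 2\}$ for all $\gamma \in \pi$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $S$ is not boundary-parallel, Theorem~\ref{thm_product} provides $a \in \pi_1 M_0$ and $b \in \pi_1 M_1$ outside $\pi_1 S$.
Intersecting two subgroups from Theorem~\ref{thm_PW}, we get a finite index subgroup $H \supset \pi_1 S$ of $\pi$ with $a, b \notin H$.

Let $\pi$ act on the vector space $V$ with basis $\pi / H$, and let $v \in V$ be the coset $H$.
Let $\lambda \colon V \to \C$ be the linear form with value $1$ on $v$ and value $2$ on every other coset.
The group $H$ fixes $v$ and permutes the other cosets, so it preserves both summands of $V = \C v \oplus \Ker \lambda$.
Now write the action in a basis consisting of $v$ followed by a basis of $\Ker \lambda$.
The first coordinate is $\lambda$, so the $(1,1)$-entry of $\gamma$ is $\lambda(\gamma v)$.
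This equals $1$ if $\gamma \in H$ and $2$ otherwise.
Finally, append the determinant, which is $\pm 1$, as one more diagonal entry.
This gives $\sigma$, with $n = [\pi : H] + 1$.
\end{proof}

\section{Proof of the main theorem} \label{sec_proof}

We first write down a representation $\rho \colon \pi \to \SL_n(\C[z^{\pm 1}])$ and check that it defines a rational curve with an ideal point at $z = 0$.
We then map $\widetilde M$ to the building.
Both steps use the $n \times n$ matrix
\[ h = \diag(z, 1, \dots, 1). \]

\subsection{Construction of a curve}

If $S$ is non-separating, let $g \colon M \to \R / \Z$ send $(x,t) \in S \times [0,1]$ to $t$ and everything else to $0$.
The induced homomorphism $\psi \colon \pi \to \Z$ is onto, because some loop crosses $S$ exactly once.
We take $n = 2$ and
\begin{equation} \label{eq_nonsep}
\rho(\gamma) = \diag(z^{\psi(\gamma)}, z^{-\psi(\gamma)}) = z^{-\psi(\gamma)} h^{2 \psi(\gamma)}.
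\end{equation}

If $S$ separates, we take $n$, $\sigma$, $a$, $b$ from Corollary~\ref{cor_rep}.
By (1) of that corollary, $h$ commutes with $\sigma(\pi_1 S)$.
Hence there is a representation $\rho$ of the amalgam $\pi$ with
\begin{equation} \label{eq_sep}
\rho = \sigma \ \text{ on } \pi_1 M_0, \qquad \rho = h \sigma h^{-1} \ \text{ on } \pi_1 M_1.
\end{equation}

\begin{lem} \label{lem_pole}
In both cases some matrix in $\rho(\pi)$ has a trace with a pole at $z = 0$, and some matrix in $\rho(\pi)$ has an entry $c z^{-1}$ with $c \in \C^\times$.
\end{lem}

\begin{proof}
For \eqref{eq_nonsep}, take $\rho(\gamma)$ with $\psi(\gamma) = 1$.
For \eqref{eq_sep}, note that conjugation by $h$ multiplies the off-diagonal entries of the first row by $z$ and those of the first column by $z^{-1}$, and changes nothing else.
So the coefficient of $z^{-1}$ in $\tr \rho(ab) = \sum_{i,j} \sigma(a)_{ij} \rho(b)_{ji}$ is
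\[ \sum_{j \neq 1} \sigma(a)_{1j} \sigma(b)_{j1} = \sigma(ab)_{11} - \sigma(a)_{11} \sigma(b)_{11} = \sigma(ab)_{11} - 4 \neq 0. \]
In particular $\sigma(b)_{j1} \neq 0$ for some $j \neq 1$, and $\rho(b)_{j1} = \sigma(b)_{j1} z^{-1}$.
\end{proof}

Evaluating $\rho$ at non-zero complex numbers defines morphisms $\C^\times \to R_n(M) \to X_n(M)$.
Let $D \subset R_n(M)$ and $C \subset X_n(M)$ be the Zariski closures of the images of $\C^\times$.
They are irreducible curves and $D \to C$ is non-constant, since some trace is non-constant.
Pulling back functions gives
\[ \C(C) \subset \C(D) \subset \C(z), \]
and identifies the tautological representation with $\rho$.
The curve $C$ is rational by L\"uroth's theorem.
The entry $c z^{-1}$ of Lemma~\ref{lem_pole} shows that $\C(D) = \C(z)$, so $\widetilde D = \mathbb{P}^1$.
Let $\tilde \chi \in \widetilde D$ be the point $z = 0$, and let $\chi$ be its image in $\widetilde C$.
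By Lemma~\ref{lem_pole} a trace has a pole at $\chi$, so $\chi$ is an ideal point of $C$.

\subsection{Construction of a PL map}

The valuation ring $\mathcal{O} \subset \C(z)$ at $\tilde \chi$ consists of the functions without a pole at $0$, and $z$ is a uniformizer.
For $k \in \Z$ put $\Lambda_k = h^k \mathcal{O}^n$.
Since $z \Lambda_k \subsetneq \Lambda_{k+1} \subsetneq \Lambda_k$, there is a simplicial map
\[ \ell \colon \R \to B^{(1)}, \qquad \ell(k) = [\Lambda_k], \]
which sends each interval $[k, k+1]$ onto an edge.

Suppose that $S$ is non-separating.
Lift $g$ to $\tilde g \colon \widetilde M \to \R$, so that $\tilde g(\gamma x) = \tilde g(x) + \psi(\gamma)$.
By \eqref{eq_nonsep} we have $\rho(\gamma) \ell(t) = \ell(t + 2 \psi(\gamma))$.
Therefore the PL map $\tilde f(x) = \ell(2 \tilde g(x))$ is equivariant.
Under its quotient $f$, the midpoints of the edges pull back to $S \times \{\frac14, \frac34\}$.

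Suppose that $S$ separates.
Choose a component $\widetilde S \times [0,1] \subset \widetilde M$ over the collar, and the adjacent components $\widetilde M_0$, $\widetilde M_1$ over $M_0$, $M_1$, so that their stabilizers are $\pi_1 S$, $\pi_1 M_0$, $\pi_1 M_1$.
Constant invertible matrices preserve $\Lambda_0$.
So by \eqref{eq_sep} the group $\pi_1 M_0$ fixes $\ell(0)$, the group $\pi_1 M_1$ fixes $\ell(1)$, and hence $\pi_1 S$ fixes the edge $\ell([0,1])$ pointwise.
Put
\[ \tilde f = \ell(i) \ \text{ on } \widetilde M_i \quad (i = 0, 1), \qquad \tilde f(x,t) = \ell(t) \ \text{ on } \widetilde S \times [0,1]. \]
The stabilizer of each piece fixes its image pointwise, and the formulas agree on $\widetilde S \times \{0, 1\}$.
Thus $\tilde f$ extends to an equivariant PL map on $\widetilde M$.
Under its quotient $f$, the midpoints of the edges pull back to $S \times \{\frac12\} = S$.

In both cases $\chi$ gives $S$, and Theorem~\ref{thm_main} is proved. \qed

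\begin{rem}
The curve in \cite{FKN} has only one ideal point.
This is not part of Theorem~\ref{thm_main}, but it is easily arranged.
It holds whenever $\rho(z^{-1})$ is conjugate to $\rho(z)$, since $C$ is then parametrized by polynomials in $z + z^{-1}$.
This covers \eqref{eq_nonsep}.
In the case of \eqref{eq_sep}, replace $\rho$ by $\rho(z) \oplus \rho(z^{-1})$.
Lemma~\ref{lem_pole} still holds, the relevant coefficient being $\sigma(ab)_{11} + \sigma(ba)_{11} - 8 \neq 0$.
Then map the collar to the path with vertices $[\Lambda_0 \oplus \Lambda_0]$, $[\Lambda_1 \oplus \Lambda_0]$, $[\Lambda_1 \oplus \Lambda_{-1}]$.
This path is fixed by $\pi_1 S$ and its ends are fixed by $\pi_1 M_0$ and $\pi_1 M_1$ respectively, so the same argument yields two parallel copies of $S$.
\end{rem}

\end{document}
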